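# A short proof of Cimasoni's formula for the Alexander module of a link at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni computed the Alexander module over $\mathbb C[t^{\pm1}]$ of the regular link at infinity of a polynomial $f\colon\mathbb C^2\to\mathbb C$. We give a short proof of his theorem that uses no Seifert forms and no matrices. The link bounds the fibre $F$ of a fibred multilink. A direct description of its infinite cyclic cover shows that the module is a free module plus $H_1(F)/(t-1)B$, where $B$ is spanned by the boundary circles of $F$. The Jordan blocks are then determined by a sum of squares.

## 1. The theorem

Homology has complex coefficients, and $\Lambda=\mathbb C[t^{\pm1}]$. The *Alexander module* $A(\mathcal L)$ of an oriented link $\mathcal L\subset S^3$ is the first homology of the infinite cyclic cover of $S^3\setminus\mathcal L$ defined by linking number with $\mathcal L$. For a $\Lambda$-module $V$ of finite dimension over $\mathbb C$, let $\chi_V$ be the characteristic polynomial of $t$ on $V$. It generates the order ideal of $V$.

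Let $L=L_1\cup\dots\cup L_n\subset S^3$ be an oriented link with integer multiplicities $m_1,\dots,m_n$. Let $N=N_1\sqcup\dots\sqcup N_n$ be a closed tubular neighbourhood, and put $X=S^3\setminus\operatorname{int}N$. This *multilink* is *fibred* if there is a fibre bundle $\varphi\colon X\to\mathbb R/\mathbb Z$ whose degree on each loop $\gamma$ is $\sum_i m_i\operatorname{lk}(\gamma,L_i)$. Let $F=\varphi^{-1}(0)$ be the oriented fibre. The infinite cyclic cover of $X$ defined by $\varphi$ is $F\times\mathbb R$, with deck transformation
$$t(x,s)=(h(x),s+1),$$
where $h\colon F\to F$ is the *monodromy*. Put
$$d=\gcd(m_1,\dots,m_n),\qquad d_i=\gcd\Big(m_i,\sum_{j\ne i}m_j\operatorname{lk}(L_i,L_j)\Big),\qquad \rho=\sum_{i=1}^n(d_i-1).$$

Now let $f\colon\mathbb C^2\to\mathbb C$ be a nonconstant polynomial. Its *regular link at infinity* $\mathcal L(f,\infty)$ is the intersection of a generic fibre of $f$ with a large sphere. We use the same two classical facts as Cimasoni [C1, §3].

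**(F1)** [Neu, Theorems 4 and 5]. There is a fibred multilink associated with $f$, with all $m_i\neq0$, such that $\mathcal L(f,\infty)=\partial F$.

**(F2)** [Neu], [EN, §§13–14]. This multilink is a graph multilink with *uniform twists*. Thus some power $h^q$, $q\ge1$, is freely isotopic to a product of Dehn twists, all of the same handedness, along disjoint simple closed curves $c_1,\dots,c_r\subset F$. Parallel curves and $r=0$ are allowed.

Fact (F2) is also the usual description of a degenerating family of curves. Indeed, $\varphi$ is equivalent to the fibration defined by $f$ over a large circle [AC, Theorem 1.1]. Semistable reduction of the family of punctured fibres at $\infty$, followed by the Picard–Lefschetz theorem, gives (F2) with the $c_k$ as vanishing cycles; compare [Nor].

Let $\Delta(t)$ be the characteristic polynomial of $h$ on $H_1(F)$. Let $\Delta'(t)=\prod(t-\lambda)$, with one factor for each $2\times2$ Jordan block of $h$ on $H_1(F)$, where $\lambda$ is the eigenvalue of the block.

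**Theorem** (Cimasoni [C1, Theorem 3.2]). *Let $\mathcal L=\mathcal L(f,\infty)$, and let $T$ be the torsion submodule of $A(\mathcal L)$.*

1. *The rank of $A(\mathcal L)$ is $\sum_{i=1}^n(d_i-1)$.*
2. *The order ideal of $T$ is generated by*
$$\widetilde\Delta(t)=(t-1)^{n-1}\,\frac{(t^d-1)\,\Delta(t)}{\prod_{i=1}^n(t^{d_i}-1)}.$$
3. *The Jordan blocks of $t$ on $T$ have size $1$ or $2$.*
4. *The eigenvalues of the $2\times2$ blocks are the roots of $\Delta'(t)$, counted with multiplicity.*

Eisenbud and Neumann [EN, Theorem 14.1] express $\Delta$ and $\Delta'$ in terms of the splice diagram of the multilink. As in [C1], their expressions can be substituted in the theorem. Our proof does not use them.

## 2. Earlier work and what is new

The proof in [C1] has five stages:

- It introduces two generalized Seifert forms $H_1(F;\mathbb Z)\times H_1(\overline F;\mathbb Z)\to\mathbb Z$, where $\overline F$ is the singular surface obtained by extending $F$ to $L$, and proves that they are unimodular.
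- It computes $H_1(\overline F)$ by induction on $d$.
- It splits the monodromy into a genus block and a boundary block, and reduces the matrix of the latter.
- It compares the generalized Seifert matrices, block by block, with a Seifert matrix of $\mathcal L$.
- It determines the rank by a separate argument.

That paper also mentions a different proof in the thesis [C2, §5.6], which I have not been able to consult.

Borodzik and Némethi [BN, §3] later compared the Seifert form of $\mathcal L$ with the monodromy at infinity when $d=1$, in order to recover the Hodge spectrum. By a chain of duality isomorphisms they identify the Seifert form with the map $H_1(F)\to H_1(\overline F)$. They study this map through the pair $(\overline F,F)$, and then pass to the nondegenerate part of the form.

The new point here is to compute the module directly in the cover, without passing through any Seifert form. Write $H=H_1(F)$, with $t$ acting as $h$, and define the submodules
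$$B=\operatorname{im}\big(H_1(\partial F)\to H\big),\qquad K=(t-1)B.$$

**Proposition.** *For every fibred multilink with all $m_i\ne0$,*
$$A(\partial F)\cong\Lambda^{\rho}\oplus H/K.$$

This gives the rank and the torsion together, for connected and disconnected fibres alike. It needs no duality, no splicing and no invariant complement to $B$ or $K$. Avoiding a complement also closes a gap, since the splitting asserted in [C1] fails for general fibred multilinks (Remark 1).

Two ingredients have precedents. The space $K$ is the kernel of the map studied in [BN], and sequence (2) below is the counterpart of their computation of $H_*(\overline F,F)$. The semidefinite form in Step 3 is the classical way to exploit uniform twists [EN, §14]; see also [A+].

## 3. The proof

We first record how $h$ permutes components. The fibre of a bundle over the circle with connected total space has as many components as the index of the image of $\pi_1$ in $\mathbb Z$, and the monodromy permutes them cyclically. Apply this to $X$ and to each torus $\partial N_i$.

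**(a)** The surface $F$ has $d$ components, cyclically permuted by $h$. In particular each of them has nonempty boundary.

**(b)** On the meridian and longitude of $\partial N_i$, the map $\varphi$ has degrees $m_i$ and $\sum_{j\neq i}m_j\operatorname{lk}(L_i,L_j)$. So $F\cap\partial N_i$ consists of $d_i$ parallel, coherently oriented circles, cyclically permuted by $h$. Together they meet the meridian algebraically $m_i$ times, so each is homologous in $N_i$ to $(m_i/d_i)[L_i]\neq0$.

### Step 1. The cover: proof of the Proposition and of part 1

Put $\mathcal L=\partial F$ and
$$Y=S^3\setminus\mathcal L,\qquad N'=N\setminus\mathcal L,\qquad C=\partial N\setminus\mathcal L.$$
The linking number of a loop with $\mathcal L$ is its intersection number with $F$. So, whether or not $F$ is connected, the infinite cyclic cover $\widetilde Y$ is obtained by cutting $Y$ along $F$ and stacking $\mathbb Z$ copies of the result. The cut turns $X$ into $F\times[0,1]$, identifies $C$ with $\partial F\times(0,1)$, and does not touch $N'$. Hence
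$$\widetilde Y=Z\cup\bigsqcup_{k\in\mathbb Z}t^kN',\qquad Z=(F\times\mathbb R)\setminus(\partial F\times\mathbb Z),$$
where $t^kN'$ is glued to $Z$ along its boundary $t^kC=\partial F\times(k,k+1)$.

Deleting a closed subset of the boundary of a manifold does not change its homotopy type. Thus $N'\simeq N$ and $Z\simeq F$, and $H_1(Z)=H$ as $\Lambda$-modules. By excision, $H_*(\widetilde Y,Z)=\Lambda\otimes_{\mathbb C} H_*(N',C)$. The exact sequence of the pair $(\widetilde Y,Z)$ is therefore
$$\Lambda\otimes H_2(N',C)\xrightarrow{\ \partial\ }H\to A(\mathcal L)\to\Lambda\otimes H_1(N',C)\to H_0(F).\tag{1}$$
Since $C\simeq\partial F$, the exact sequence of the pair $(N',C)$ is
$$H_2(N',C)\to H_1(\partial F)\xrightarrow{\ \iota\ }H_1(N)\to H_1(N',C)\to H_0(\partial F)\to H_0(N)\to0.\tag{2}$$

By (b), $\iota$ sends all the circles on $\partial N_i$ to the same nonzero multiple of $[L_i]$. This has two consequences.

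- The map $\iota$ is onto. So $\dim H_1(N',C)=\sum_i d_i-n=\rho$.
- The kernel of $\iota$ is spanned by the differences of circles on the same torus. Since $h$ permutes the circles on each torus cyclically, $\ker\iota=(h-1)H_1(\partial F)$. By naturality, $\operatorname{im}\partial$ is the submodule generated by the image of $\ker\iota$ in $H$. This is $(t-1)B=K$.

So (1) becomes
$$0\to H/K\to A(\mathcal L)\to\Lambda^\rho\to H_0(F).$$
The ring $\Lambda$ is a principal ideal domain and $H_0(F)$ is a torsion module, so the kernel of the last map is free of rank $\rho$. The extension therefore splits, and $A(\mathcal L)\cong\Lambda^\rho\oplus H/K$.

This proves the Proposition. By (F1) it applies to $\mathcal L(f,\infty)$. As $H$ is finite-dimensional, we obtain part 1 and $T\cong H/K$.

### Step 2. The order: proof of part 2

By (a), $H_2(F)=0$, so we have an $h$-equivariant exact sequence
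$$0\to H_2(F,\partial F)\to H_1(\partial F)\to B\to0.$$
The first two terms have as bases the oriented components of $F$ and of $\partial F$. The monodromy permutes these as in (a) and (b). Hence
$$\chi_B=\frac{\prod_{i=1}^n(t^{d_i}-1)}{t^d-1}.$$
Moreover $t$ has finite order on $B$, so it is diagonalizable there. Thus $K=(t-1)B$ is the sum of the eigenspaces of $B$ with eigenvalue different from $1$. The root $1$ of $\chi_B$ has multiplicity $n-1$, so $\chi_K=\chi_B/(t-1)^{n-1}$. Therefore
$$\chi_T=\Delta/\chi_K=\widetilde\Delta.$$

### Step 3. The Jordan blocks: proof of parts 3 and 4

Put $u=t^q-1$, with $q$ as in (F2). Let $x\cdot y$ denote the intersection form on $H$, extended complex-bilinearly. By (F2) and the formula for the action of a Dehn twist on homology, there is a sign $\varepsilon=\pm1$ such that
$$ux=\varepsilon\sum_k(x\cdot c_k)\,c_k\qquad\text{for all }x\in H.$$
The curves $c_k$ are disjoint, so $u^2H=0$, and hence $u^2T=0$.

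Suppose that $ux\in B$. A boundary class has zero intersection with every class in $H$, so
$$0=\bar x\cdot ux=\varepsilon\sum_k|x\cdot c_k|^2.$$
Then every $x\cdot c_k$ vanishes, and $ux=0$. Thus $uH\cap B=0$. Since $K\subset B$, the projection $H\to H/K\cong T$ restricts to an isomorphism
$$uH\cong uT.\tag{3}$$

Let $V$ be either $H$ or $T$. Since $u^2V=0$ and $u$ has simple roots, $V$ is a direct sum of modules $\Lambda/(t-\lambda)$ and $\Lambda/(t-\lambda)^2$ with $\lambda^q=1$. This proves part 3.

Multiplication by $u$ kills each summand $\Lambda/(t-\lambda)$. It maps each summand $\Lambda/(t-\lambda)^2$ onto a line with eigenvalue $\lambda$. So the roots of $\chi_{uV}$, with multiplicity, are the eigenvalues of the $2\times2$ blocks of $V$. By (3),
$$\chi_{uT}=\chi_{uH}=\Delta'.$$
This proves part 4 and completes the proof of the theorem. $\blacksquare$

## 4. Remarks

**1. The splitting in [C1].** Proposition 2.4 of [C1] asserts that, for every fibred multilink, the boundary part is a direct summand of the module $H_1(F;\mathbb Z)$. For a fibred link with two components, this would make $\Lambda/(t-1)$ a direct summand of $H$.

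The Whitehead link is a counterexample. It is fibred, with $\Delta=(t-1)^3$. The Wang sequence
$$0\to H/(t-1)H\to H_1(X)=\mathbb C^2\to\mathbb C\to0$$
shows that $H$ has a single Jordan block. So $H\cong\Lambda/(t-1)^3$, which is indecomposable.

The Whitehead link is not a link at infinity, and Cimasoni's theorem is correct as stated. Our Steps 1 and 2 hold for every fibred multilink with nonzero multiplicities. Only Step 3 uses (F2).

**2. Rational coefficients.** The theorem also gives a closed formula over $R=\mathbb Q[t^{\pm1}]$. The polynomials $\widetilde\Delta$ and $\Delta'=\chi_{uH}$ have rational coefficients, and their roots are roots of unity. Write $\widetilde\Delta=\prod_k\Phi_k^{a_k}$ and $\Delta'=\prod_k\Phi_k^{b_k}$, where $\Phi_k$ is the $k$-th cyclotomic polynomial. Then
$$A(\mathcal L(f,\infty);\mathbb Q)\cong R^\rho\oplus\bigoplus_k\Big[\big(R/(\Phi_k)\big)^{a_k-2b_k}\oplus\big(R/(\Phi_k^2)\big)^{b_k}\Big].$$
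Indeed, the two sides have isomorphic complexifications by the theorem, and extending scalars from $\mathbb Q$ to $\mathbb C$ changes neither the rank nor the invariant factors.
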